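\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\DII}{\Delta^0_2}
\newcommand{\Halt}{\emptyset'}
\newcommand{\leT}{\le_{\mathrm T}}
\newcommand{\leS}{\le_{\mathrm{SJT}}}
\newcommand{\leL}{\le_{\mathrm{LR}}}
\newcommand{\mm}{\mathbf m}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{SJT reducibility does not imply LR reducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This note answers a question of Nies on two weak reducibilities. We show that
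\begin{itemize}
\item some SJT-hard set is not LR-hard, so $\leS$ does not imply $\leL$;
\item the implication also fails among the $\DII$ sets, and fails with $\Halt$ as the upper set;
\item the implication holds when both sets are computably enumerable.
\end{itemize}

\setcounter{tocdepth}{1}
\tableofcontents

\part{Randomness and traces}

\section{The SJT versus LR question}

An \emph{order function} is a computable, nondecreasing, unbounded function with positive integer values. A \emph{$B$-c.e.\ trace} for a partial function $\psi$ is a uniformly $B$-c.e.\ sequence $\langle T_z\rangle$ such that $\psi(z)\in T_z$ whenever $\psi(z)$ is defined. It is \emph{bounded by $h$} if $|T_z|\le h(z)$ for all $z$. We write $J^A$ for the universal $A$-partial computable function.

\begin{definition}[see \cite{Nies:book}]
\
\begin{itemize}
\item[(i)] $A\leS B$ if for every order function $h$, the function $J^A$ has a $B$-c.e.\ trace bounded by $h$. If this holds for some order function, $A$ is \emph{jump traceable by $B$}. For $B=\emptyset$ one omits ``by $B$''.
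\item[(ii)] $A\leL B$ if every set that is ML-random relative to $B$ is ML-random relative to $A$.
\item[(iii)] $B$ is \emph{SJT-hard} if $\Halt\leS B$, and \emph{LR-hard} if $\Halt\leL B$.
\end{itemize}
\end{definition}

The sets $A\leS\emptyset$ are the strongly jump traceable sets of Figueira, Nies and Stephan \cite{FNS}. The sets $A\leL\emptyset$ are the $K$-trivials. SJT-hardness was studied by Downey and Greenberg \cite{DG13}. LR-hardness is the same as being uniformly almost everywhere dominating \cite{KMS}. The relation $\leS$ goes back to \cite[8.4.37]{Nies:book}, and the following was posed as open in June 2026.

\begin{question}[{Nies \cite[Problem 2.2]{Problems}}]\label{q:main}
Does $\leS$ imply $\leL$?
\end{question}

For $B=\emptyset$ the answer is yes. This was shown by Cholak, Downey and Greenberg \cite{CDG} for c.e.\ sets $A$, and by Downey and Greenberg \cite{DG12} in general. The proof relativises when $B\leT A$. Greenberg, Nies and Turetsky \cite{GNT} characterised $\leS$ on the jump traceable sets by cost functions. They deduced that $A\leS B$ implies $A\oplus B\leS B$ when $A\oplus B$ is jump traceable, which gives a positive answer in that case too. They also point out the obstacle to going further: the usual arguments define an $A$-partial computable function in reaction to its trace, and $A$ may be unable to see a trace enumerated by $B$.

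We answer Question~\ref{q:main} in the negative. Recall that a function $g$ is \emph{d.n.c.}\ if $g(e)\ne\varphi_e(e)$ whenever the right side is defined. The halting problem and all ML-random sets compute such functions.

\begin{theorem}\label{thm:dnc}
Suppose $A$ computes a d.n.c.\ function. There is $B\leT A'\oplus\emptyset''$ such that $A\leS B$ and $A\not\leL B$. In particular, some SJT-hard set $B\leT\emptyset''$ is not LR-hard.
\end{theorem}

\begin{theorem}\label{thm:more}
\
\begin{itemize}
\item[(i)] There are $\DII$ sets $A,B$ such that $A\leS B$ and $A\not\leL B$.
\item[(ii)] For every set $C$ there is $A\leS\Halt$ such that $A\not\leL C$.
\end{itemize}
\end{theorem}

Taking $A=\Halt$ in Theorem~\ref{thm:dnc} and $C=\Halt$ in Theorem~\ref{thm:more}(ii), we see that either one of the two sets in a counterexample can be c.e. They cannot both be.

\begin{theorem}\label{thm:ce}
Suppose $A\leS B$. Then $A\leL B$ in each of the following cases.
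\begin{itemize}
\item[(i)] $A$ and $B$ are c.e.
\item[(ii)] $A$ is jump traceable by some set $C\leT A,B$.
\end{itemize}
\end{theorem}

Case (ii) is a mild extension of the earlier results above, included because it needs no extra work. It applies when $A$ is jump traceable, and when $B\leT A$. In particular, the SJT-hard set in Theorem~\ref{thm:dnc} cannot be $\DII$. The point of case (i) is that neither set is assumed to be jump traceable, or to compute the other.

\subsection*{The idea}
Our argument resembles Monin's solution to the Gamma question \cite[Section 5]{Blog}, in the dual form given by Nies \cite[Section 7]{Blog}. There a received word is decoded to a \emph{list} of candidates, whose size does not depend on the length of the word. The lists are viewed as a trace. By a diagonal argument on blocks, an oracle that can avoid single values can avoid this trace.

Here the received words are possible initial segments of $B$. Such a word is decoded to the list of numbers to which it gives short descriptions. The oracle $A$ gives a short description to a number that avoids finitely many of these lists. We do not use the list decoding capacity theorem itself. The bound on the lists comes from Kraft's inequality in Section~\ref{s:dnc}, and from a code obtained by the pigeonhole principle in Section~\ref{s:more}.

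\subsection*{Notation and standard facts}
Both reducibilities only depend on Turing degrees, so we may use infinite sequences of finite objects as oracles. For $f\colon\NN\to[0,\infty)$ let $\|f\|=\sum_x f(x)$.

Let $\mm^X(x)=2^{-K^X(x)}$, where $K$ is prefix-free complexity. For a finite sequence $\tau$, define $\mm^\tau$ in the same way, admitting only programs of length less than $|\tau|$ that halt within $|\tau|$ steps and only query $\tau$. Then $\mm^\tau$ is a finitely supported rational-valued function computable from $\tau$, and is $0$ for the empty sequence. It is nondecreasing in $\tau$, we have $\|\mm^\tau\|\le1$, and $\mm^X=\sup_{\tau\prec X}\mm^\tau$.

\begin{fact}\label{f:LK}
The following are equivalent.
\begin{itemize}
\item[(i)] $A\leL B$.
\item[(ii)] $\mm^A=O(\mm^B)$.
\item[(iii)] $f=O(\mm^B)$ for each $A$-left-c.e.\ function $f\ge0$ with $\|f\|<\infty$.
\item[(iv)] $\mm^A\le\nu$ for some $B$-left-c.e.\ function $\nu$ with $\|\nu\|<\infty$.
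\end{itemize}
\end{fact}

The equivalence of (i) and (ii) is due to Kjos-Hanssen, Miller and Solomon \cite{KMS}. The others follow from the relativised coding theorem.

A trace can be corrected at finitely many inputs. So for $A\leS B$ it suffices to obtain, for each order function, a trace that works for almost all inputs.

\part{Separating the reducibilities}

\section{Answering the question via bounded lists}\label{s:dnc}

\subsection{Conditions}
Fix a partial function $\psi$ to be traced. The oracle $B$ will be an infinite sequence of pairs of numbers. For a finite or infinite sequence $\tau$ of pairs, let
\[T^\tau_z=\{y\colon (z,y)\text{ occurs in }\tau\}.\]
When passing from $\tau$ to an extension $\tau'$, we say that the input $z$ \emph{gains} $|T_z^{\tau'}\setminus T^\tau_z|$ values. We use an effective form of localisation forcing, which adds a slalom (see \cite{BJ}).

\begin{definition}
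A \emph{condition for $\psi$} is a pair $(\sigma,b)$, where $\sigma$ is a finite sequence of pairs, $b\colon\NN\to\NN$ is computable, $\lim_z b(z)=\infty$, and
\[b(z)=0\ \land\ \psi(z)\!\downarrow\quad\Rightarrow\quad\psi(z)\in T^\sigma_z.\]
A condition $(\sigma',b')$ \emph{extends} $(\sigma,b)$ if $\sigma\preceq\sigma'$ and
\[|T_z^{\sigma'}\setminus T_z^\sigma|+b'(z)\le b(z)\quad\text{for all }z.\]
An infinite sequence $B$ \emph{satisfies} $(\sigma,b)$ if $\sigma\prec B$ and $|T^B_z\setminus T^\sigma_z|\le b(z)$ for all $z$.
\end{definition}

If each condition in a sequence extends the previous one, and the union $B$ of their first components is infinite, then $B$ satisfies all of them.

\subsection{The list procedure}
The procedure is given a pair $(\sigma,b)$ as above, a rational $\varepsilon>0$, and an integer $d\ge1$. It awards weights to numbers, with total at most $\varepsilon$. Its aim is to keep $\mm^B(x)$ below $1/d$ times the award to $x$, for some $x$.

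Let $L=\lceil 2d/\varepsilon\rceil$. Call an input $z$ \emph{tight} if $b(z)<2L+2$, and let $N$ be the number of tight inputs. Put
\[R=2N+1,\qquad w=\varepsilon/R,\qquad r_i=2^{i+1}L,\qquad Z_i=\{z\colon b(z)<r_i\}\]
for $1\le i\le R$. Each $Z_i$ is finite and contains all the tight inputs. The \emph{list} of a finite sequence $\tau$ is
\[\Lambda(\tau)=\{x\colon\mm^\tau(x)>w/d\}.\]
Lists can only grow when $\tau$ is extended. Since $\|\mm^\tau\|\le1$, for every $\tau$ we have
\begin{equation}\label{eq:list}
|\Lambda(\tau)|<d/w\le LR/2.
\end{equation}

The procedure maintains a finite sequence $\beta$ and a finite set $S$ of \emph{settled} inputs. Initially $\beta=\sigma$ and $S=\{z\colon b(z)=0\}$. It goes through rounds $i=1,\dots,R$.

\medskip
\noindent\emph{Round $i$.} For $D\subseteq Z_i$, a \emph{$D$-step} from $\tau$ is a finite sequence $\tau'\succ\tau$ such that
\begin{itemize}
\item each $z\in D$ gains at most one value;
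\item each $z\notin D$ gains at most $\lfloor b(z)/r_i\rfloor$ values;
\item $\Lambda(\tau')\ne\Lambda(\tau)$.
\end{itemize}
This is a decidable relation. Note that inputs in $Z_i\setminus D$ gain nothing.

The \emph{$D$-chain} starts at $\beta$ and repeatedly takes the first $D$-step found in an exhaustive search, until it has taken $L$ steps. If it takes all $L$ steps, it is \emph{complete}. Otherwise it has a last member, from which there is no $D$-step at all.

Let $E$ be the union of the lists of all members of all the $D$-chains, for $D\subseteq Z_i$. We have a c.e.\ index for $E$. Since the lists along one chain are nested, \eqref{eq:list} gives
\begin{equation}\label{eq:E}
|E|\le 2^{|Z_i|}LR.
\end{equation}
Choose a number $x\notin E$ and award it the weight $w$. Then wait until one of the following exits is available, and take it.
\begin{itemize}
\item[(a)] There is a tight $z\notin S$ with $\psi(z)\!\downarrow$. Append $(z,\psi(z))$ to $\beta$, and put $z$ into $S$.
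\item[(b)] There is a set $D\subseteq(Z_i\cap\operatorname{dom}\psi)\setminus S$ without tight members such that the $D$-chain is complete. Replace $\beta$ by the last member of this chain, followed by the pairs $(z,\psi(z))$ for $z\in D$. Put the members of $D$ into $S$.
\end{itemize}
This ends the round. The set $D$ in (b) is allowed to be empty.

\medskip
An exit (b) puts false values into the trace. We can afford this because the inputs in $D$ become settled, and so do not serve in such a set again.

\begin{lemma}\label{lem:rounds}
The procedure cannot exit all $R$ rounds.
\end{lemma}

\begin{proof}
Exit (a) is taken at most $N$ times. Each exit (b) adds at least $L$ numbers to $\Lambda(\beta)$. After $R$ exits we would have $|\Lambda(\beta)|\ge L(N+1)>LR/2$, contrary to \eqref{eq:list}.
\end{proof}

\begin{lemma}\label{lem:stuck}
Let $(\sigma,b)$ be a condition for $\psi$. Suppose the procedure chooses $x$ in round $i$, and no exit from this round is ever available. Let $b'=\lfloor b/r_i\rfloor$. Then there is $\sigma'$ such that $(\sigma',b')$ is a condition for $\psi$ extending $(\sigma,b)$, and $\mm^B(x)\le w/d$ for every $B$ satisfying $(\sigma',b')$.
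\end{lemma}

\begin{proof}
Let $D=(Z_i\cap\operatorname{dom}\psi)\setminus S$. As (a) is unavailable, $D$ has no tight member. As (b) is unavailable, the $D$-chain has fewer than $L$ steps. Let $\tau$ be its last member, and let $\sigma'$ be $\tau$ followed by the pairs $(z,\psi(z))$ for $z\in D$.

\medskip
\noindent\emph{$(\sigma',b')$ is a condition.} The function $b'$ is computable, tends to infinity, and vanishes exactly on $Z_i$. Throughout the procedure, $\psi(z)\in T^\beta_z$ for each $z\in S\cap\operatorname{dom}\psi$. The remaining members of $Z_i\cap\operatorname{dom}\psi$ are in $D$, and their values have been appended.

\medskip
\noindent\emph{It extends $(\sigma,b)$.} A tight input $z$ lies in every $Z_l$ and in none of the sets $D$ used to form $\sigma'$. So it can only gain a value through exit (a). This happens at most once, and only if $b(z)\ge1$. Also $b'(z)=0$.

Now suppose $z$ is not tight. In at most one round, including round $i$, it belongs to the set $D$ that is used. In that round it gains at most $L+1$ values. In any other round $l<i$ it gains at most $Lb(z)/r_l$ values. If $z\notin D$ in round $i$, then its gain in that round plus $b'(z)$ is at most $Lb(z)/r_i$, because the chain has at most $L-1$ steps. If $z\in D$ in round $i$, then $b'(z)=0$. Altogether,
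\[|T^{\sigma'}_z\setminus T^\sigma_z|+b'(z)\ \le\ L+1+\sum_{l\ge1}\frac{Lb(z)}{r_l}\ =\ L+1+\frac{b(z)}2\ \le\ b(z).\]

\medskip
\noindent\emph{The bound on $\mm^B(x)$.} Suppose $B$ satisfies $(\sigma',b')$, and let $\sigma'\prec\tau'\prec B$. From $\tau$ to $\tau'$, each $z\in D$ gains at most one value, and each other $z$ gains at most $b'(z)$ values. There is no $D$-step from $\tau$, so $\Lambda(\tau')=\Lambda(\tau)\subseteq E$. Since $x\notin E$, we have $\mm^{\tau'}(x)\le w/d$. Now take the supremum over $\tau'$.
\end{proof}

\subsection{Running the procedure with a d.n.c.\ oracle}
The next fact is well known; see for instance \cite{KMeS}. Its proof is the diagonal argument on blocks that also concludes the proofs in \cite[Sections 5 and 7]{Blog}.

\begin{lemma}\label{lem:avoid}
Let $g$ be d.n.c. From a c.e.\ index for a set $E$ and a positive integer $M\ge|E|$, one can $g$-compute a number outside $E$.
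\end{lemma}

\begin{proof}
Identify $\NN$ effectively with $\NN^M$. For $1\le l\le M$ compute an index $e_l$ such that $\varphi_{e_l}(e_l)$ is the $l$-th coordinate of the $l$-th element enumerated into $E$, if there is one. Then $(g(e_1),\dots,g(e_M))\notin E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dnc}]
Let $\psi=J^A$. We only use conditions in which $b$ is nondecreasing. For these, $N$ and the sets $Z_i$ can be computed by searching for the first input where $b$ reaches the relevant bound. By \eqref{eq:E} and Lemma~\ref{lem:avoid}, the oracle $A$ can choose $x$ in each round. Availability of an exit is an $A$-c.e.\ event. So $A$ can run the procedure, uniformly in its parameters.

Effectively list all the triples $(\sigma,e,d)$ with $d\ge 1$. For the $j$-th triple, let $A$ run the procedure with $b=\varphi_e$ and $\varepsilon=2^{-j}$. If the triple is unsuitable, some search may diverge, but the run still awards a total of at most $2^{-j}$. Let $f(x)$ be the sum of the awards to $x$ over all the runs. Then $f$ is $A$-left-c.e.\ and $\|f\|\le2$.

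Let $h_1,h_2,\dots$ list the order functions. Start with the condition $(\sigma_1,b_1)$, where $\sigma_1$ is empty and $b_1(z)=z+1$. Given $(\sigma_d,b_d)$ and an index $e$ for $b_d$, consider the run for $(\sigma_d,e,d)$. By Lemma~\ref{lem:rounds} it waits forever in some round, having chosen a number $x_d$. Let $(\sigma',b')$ be given by Lemma~\ref{lem:stuck}, and put
\[\sigma_{d+1}=\sigma',\qquad b_{d+1}=\min(b',h_d).\]
This is a condition, because $h_d$ is positive and unbounded. It extends $(\sigma',b')$, and $b_{d+1}$ is nondecreasing. Let $B=\bigcup_d\sigma_d$.

Since $b_{d+1}\le b_d/4$, for each $z$ we eventually have $b_d(z)=0$. Hence $\langle T^B_z\rangle$ is a trace for $J^A$. In particular, $B$ is infinite. If $z$ does not occur as an input in $\sigma_{d+1}$, then $|T^B_z|\le h_d(z)$. Thus $A\leS B$.

For each $d$ we have $f(x_d)\ge d\cdot\mm^B(x_d)>0$. So $A\not\leL B$ by Fact~\ref{f:LK}.

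Finally, $\emptyset''$ can list indices for the order functions, while $A'$ can find the last round of a run, together with $D$ and $\tau$ from the proof of Lemma~\ref{lem:stuck}. So $B\leT A'\oplus\emptyset''$.
\end{proof}

\section{Counterexamples at the level of the halting problem}\label{s:more}

We now prove Theorem~\ref{thm:more}. Two preparations are needed, because $\Halt$ cannot list the order functions, and because we have to build $A$ as well.

Enumerate without repetition the triples $(e,k,n)$ such that $e<k$ and $n<\varphi_e(k)\!\downarrow$. Let $(e_z,k_z,n_z)$ be the $z$-th one, and put $\psi^X(z)=J^X(n_z)$. The function $z\mapsto k_z$ is computable and positive. For each $k$ the set $\{z\colon k_z<k\}$ is finite, and $\Halt$ computes a strong index for it.

\begin{lemma}\label{lem:one}
If $\psi^A$ has a $B$-c.e.\ trace with $|T_z|\le k_z$ for all $z$, then $A\leS B$.
\end{lemma}

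\begin{proof}
Given an order function $h$, choose $e$ such that $\varphi_e(k)$ is the least $n$ with $h(n)>k$. Whenever $h(n)>e$, the triple $(e,h(n),n)$ is enumerated, say in position $z$. Use $T_z$ to trace $J^A(n)$.
\end{proof}

The oracle $A$ will be an infinite sequence of pairs $(x,w)$, where $w\ge0$ is rational. For a finite sequence $\alpha$ of this kind, let $\wt(\alpha)$ be the sum of its second components. Let $f_A(x)$ be the sum of the weights paired with $x$ in $A$. If all initial segments of $A$ have weight less than $1$, then $f_A$ is $A$-left-c.e.\ and $\|f_A\|\le1$.

\begin{definition}
A \emph{promise} is a pair $(\alpha,q)$ with $q$ rational and $\wt(\alpha)<q$. A promise $(\alpha',q')$ \emph{refines} it if $\alpha\preceq\alpha'$ and $q'\le q$. The promise $(\alpha,q)$ \emph{decides} $z$ if either $\psi^\alpha(z)\!\downarrow$, or there is no $\alpha'\succeq\alpha$ with $\wt(\alpha')<q$ and $\psi^{\alpha'}(z)\!\downarrow$.
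\end{definition}

Given a promise $(\alpha,q)$ and a finite set $Z$, the oracle $\Halt$ can find a refinement $(\alpha',q)$ deciding each member of $Z$, by treating them one at a time. If $A$ is the union along a sequence of successive refinements, and one of these, $(\alpha,q)$, decides $z$, then $\psi^A(z)\simeq\psi^\alpha(z)$.

\subsection{Two \texorpdfstring{$\DII$}{Delta 2} sets}

\begin{proof}[Proof of Theorem~\ref{thm:more}(i)]
Using $\Halt$ we build a sequence of promises $(\alpha,q)$ with union $A$, and a sequence of conditions $(\sigma,b)$ for $\psi^A$ with union $B$. Initially $\alpha$ and $\sigma$ are empty, $q=1$, and $b(z)=k_z$.

At stage $d\ge1$, run the list procedure on $(\sigma,b)$ and $d$, with $\varepsilon=(q-\wt(\alpha))/2$. The oracle $\Halt$ computes $N$ and the $Z_i$, finds numbers outside $E$, and determines the chains. After $x$ is chosen in round $i$, put $q_i=\wt(\alpha)+2w$. Append $(x,w)$ to $\alpha$, and extend $\alpha$ further so that $(\alpha,q_i)$ is a promise deciding each member of $Z_i$.

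If an exit is available for $\psi^\alpha$, take it and discard $q_i$. Otherwise end the stage, and adopt $(\alpha,q_i)$ as the new promise. The stage does end, by the count in Lemma~\ref{lem:rounds}. The new promise refines the old one, because each round uses at most $2w$ and $2wR=2\varepsilon$.

The exits taken only rely on convergent computations, which persist. In the last round, $\psi^A$ agrees with $\psi^\alpha$ on $Z_i$, and $Z_i$ contains the tight inputs. So we have carried out a run of the procedure for $\psi^A$, in whose last round no exit is ever available. Replace $(\sigma,b)$ by the condition from Lemma~\ref{lem:stuck}. It can be found by $\Halt$ using $\psi^\alpha$.

Then $A,B\leT\Halt$. As before, each $b(z)$ eventually becomes $0$, so $\langle T_z^B\rangle$ traces $\psi^A$. The initial condition gives $|T^B_z|\le k_z$, so $A\leS B$ by Lemma~\ref{lem:one}. Stage $d$ provides an $x$ with $f_A(x)\ge d\cdot\mm^B(x)>0$, so $A\not\leL B$.
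\end{proof}

\subsection{The SJT cone below the halting problem has no LR bound}
Above a given promise we build a finite code, whose codewords are promises. The weights in the codewords have a large sum. Yet each relevant input yields only a short list of values, whose size does not depend on the number of rounds used to build the code.

\begin{proof}[Proof of Theorem~\ref{thm:more}(ii)]
Using $\Halt$ we define finite sets $P_d$ of promises and integers $M_d\ge|P_d|$. Let $P_1$ consist of the promise $(\langle\rangle,1)$, and let $M_1=1$.

Given $P_d$, let $\eta$ be the least value of $q-\wt(\alpha)$ for $(\alpha,q)\in P_d$, and let $L=\lceil4d/\eta\rceil$. Call $z$ \emph{tight} if $k_z<M_dL$, and let $N$ be the number of tight inputs. Put
\[R=2N+1,\quad w=\frac{\eta}{2R},\quad M_{d+1}=M_dLR,\quad Z=\{z\colon k_z<M_{d+1}\}.\]

For each $(\alpha,q)\in P_d$ proceed as follows. Let $\alpha_0=\alpha$. In round $i=1,\dots,R$, let $q_i=\wt(\alpha_{i-1})+2w$, and take $L2^{|Z|}$ numbers $x$ not used before. For each of them, refine $(\alpha_{i-1}{}^\frown(x,w),q_i)$ to a promise $(\gamma_x,q_i)$ deciding each member of $Z$. By the pigeonhole principle we can select $L$ of these promises for which the set $Z\cap\operatorname{dom}\psi^{\gamma_x}$ is the same. Let $\alpha_i$ be one of the selected $\gamma_x$.

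Discard round $i$ if some tight input is in $\operatorname{dom}\psi^{\alpha_i}\setminus\operatorname{dom}\psi^{\alpha_{i-1}}$. In either case the next round starts from $\alpha_i$. The \emph{code above $(\alpha,q)$} consists of the promises selected in the rounds that are not discarded. They refine $(\alpha,q)$, since $q_i\le\wt(\alpha)+2iw\le q$. At most $N$ rounds are discarded, so the code has more than $LR/2$ and at most $LR$ members. Let $P_{d+1}$ be the union of these codes.

\begin{claim}
On the code above $(\alpha,q)$, an input $z\in Z$ yields at most $L$ values $\psi^{\gamma_x}(z)$. A tight input yields at most one.
\end{claim}

The promises selected in round $i$ converge on the same members of $Z$ as $\alpha_i$. So if $\psi^{\alpha_R}(z)$ diverges, there are no values. Otherwise let $i\ge0$ be least such that $\psi^{\alpha_i}(z)$ converges. Earlier rounds yield no value, and later rounds only yield $\psi^{\alpha_i}(z)$. If $i>0$, round $i$ yields at most $L$ values, this one among them, and it is discarded if $z$ is tight. The claim follows.

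\medskip
For $M_d\le k_z<M_{d+1}$, let $T_z$ be the set of values that $z$ yields on $P_{d+1}$. If $z$ is tight then $|T_z|\le M_d\le k_z$. Otherwise $|T_z|\le M_dL\le k_z$. The sequence $\langle T_z\rangle$ is $\Halt$-computable.

Now let $C$ be given. Starting from $P_1$, repeatedly pass from a promise in $P_d$ to a member of the code above it. These members carry more than $LR/2$ distinct numbers $x$, so we can pick one with
\[\mm^C(x)<\frac2{LR}\le\frac wd.\]
Let $A$ be the union along the chosen sequence. Then $f_A$ is not $O(\mm^C)$, so $A\not\leL C$. Each member of $P_{d+1}$ decides all $z$ with $k_z<M_{d+1}$, so $\langle T_z\rangle$ traces $\psi^A$. Thus $A\leS\Halt$ by Lemma~\ref{lem:one}.
\end{proof}

\part{Computably enumerable sets}

\section{On the c.e.\ sets, SJT reducibility implies LR reducibility}

We use the hypercube tests of the box promotion method \cite{CDG,DG12,DGT,GNT}. In such a test, each candidate for an initial segment of $A$ receives its own axis. We have no computable bound on the number of candidates, so axes must be reused. It turns out to be enough to colour the candidates so that those believed by $B$ get different colours. For c.e.\ sets this can be done greedily.

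\subsection{Nodes and colourings}
For a nonempty binary string $\sigma$, let $\sigma^-$ be $\sigma$ without its last bit.

\begin{definition}
A \emph{$j$-node} of \emph{height} $i$ is a pair $v=(i,\sigma)$ such that $1\le i\le2^j$ and
\[\|\mm^{\sigma^-}\|<i2^{-j}\le\|\mm^\sigma\|.\]
Let $\mu_v$ be the convex combination of $\mm^{\sigma^-}$ and $\mm^\sigma$ with $\|\mu_v\|=i2^{-j}$. For $j$-nodes write $(i,\sigma)\le(i',\sigma')$ if $i\le i'$ and $\sigma\preceq\sigma'$. A node $(i,\sigma)$ is \emph{true} if $\sigma\prec A$.
\end{definition}

Below a $j$-node there is exactly one $j$-node of each smaller height. The true $j$-nodes form a downward closed chain, which $A$ can enumerate in increasing order. If $u\le v$ then $\mu_u\le\mu_v$. If $v=(i,\sigma)$ is a $j$-node with $i$ even, then $\bar v=(i/2,\sigma)$ is a $(j-1)$-node, and $\mu_{\bar v}=\mu_v$.

We will apply $A\leS B$ in the following form. Suppose the inputs of an $A$-partial computable function $\theta$ are effectively divided into consecutive finite nonempty blocks $I_0,I_1,\dots$. Then
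\begin{equation}\label{eq:blocks}
\theta\text{ has a $B$-c.e.\ trace with }|T_z|\le j+1\text{ for }z\in I_j.
\end{equation}
To see this, take a computable strictly increasing $p$ with $\theta(z)\simeq J^A(p(z))$. Trace $J^A$ with the order function $h(n)=j+1$, where $I_j$ contains the least $z$ such that $p(z)\ge n$.

\begin{lemma}\label{lem:colour}
Let $A\leS B$ and $C\leT A,B$. Suppose that, uniformly in $j$, we have a $B$-c.e.\ set $U_j$ of $j$-nodes containing the true ones, and a $C$-partial computable function $\chi_j$ that is defined and one-one on $U_j$. Suppose the values of $\chi_j$ lie in a finite set $Q_j$ of colours, with a strong index computable from $j$. Then $A\leL B$.
\end{lemma}

\begin{proof}
For $F\subseteq Q_j$, let $\theta(j,F)$ be the lowest true $j$-node whose colour is in $F$, if there is one. This function is $A$-partial computable. By \eqref{eq:blocks} it has a $B$-c.e.\ trace with $|T_{j,F}|\le j+1$.

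By recursion on $j$, let $V_j$ be the set of $j$-nodes $v$ such that
\begin{itemize}
\item[(1)] each $u\le v$ is in $U_j$;
\item[(2)] for each $F\subseteq Q_j$, if some $u\le v$ has its colour in $F$, then the lowest such $u$ is in $T_{j,F}$;
\item[(3)] $\bar u\in V_{j-1}$ for each $u\le v$ of even height.
\end{itemize}
For $j=0$, (3) is vacuous. The sets $V_j$ are uniformly $B$-c.e., are closed downward, and contain the true nodes.

\begin{claim}
$V_j$ has at most $j+1$ maximal elements.
\end{claim}

Let $F$ be the set of their colours. As $\chi_j$ is one-one on $U_j$, no other member of $V_j$ has its colour in $F$. So each maximal $v$ is itself the lowest $u\le v$ with colour in $F$. By (2) it lies in $T_{j,F}$, and the claim follows.

\medskip
Let $\nu_j$ be the pointwise maximum of the functions $\mu_v$, for $v$ a node in one of $V_0,\dots,V_j$. Here the maximum of no functions is $0$, and $\nu_{-1}=0$. Consider $v\in V_j$. If its height is even, then $\mu_v\le\nu_{j-1}$ by (3). If its height is odd and it is not maximal, then it lies below a member of $V_j$ of even height, and again $\mu_v\le\nu_{j-1}$.

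In the remaining case $v$ is maximal of odd height. Let $u$ be its immediate predecessor, with $\mu_u=0$ if the height is $1$. Then $\mu_u\le\nu_{j-1}$ and $\|\mu_v-\mu_u\|=2^{-j}$. By the claim,
\[\|\nu_j\|\le\|\nu_{j-1}\|+(j+1)2^{-j}.\]
Thus $\nu=\sup_j\nu_j$ is $B$-left-c.e., and $\|\nu\|\le4$.

Let $\sigma\prec A$ with $\mm^\sigma\neq0$. For large $j$ there is a true $j$-node $v$ of height $\lfloor2^j\|\mm^\sigma\|\rfloor$. It satisfies $\mu_v\le\mm^\sigma$ and $\|\mm^\sigma-\mu_v\|<2^{-j}$. As $\mu_v\le\nu$, letting $j\to\infty$ gives $\mm^\sigma\le\nu$. Hence $\mm^A\le\nu$, and $A\leL B$ by Fact~\ref{f:LK}.
\end{proof}

\subsection{Obtaining the colouring}

\begin{proof}[Proof of Theorem~\ref{thm:ce}]
For $1\le i\le 2^j$, let $\xi(j,i)$ be the true $j$-node of height $i$, if there is one. The function $\xi$ is $A$-partial computable.

\medskip
\noindent(i) Fix computable enumerations $\langle A_s\rangle$ and $\langle B_s\rangle$. By \eqref{eq:blocks} there is a c.e.\ operator $W$ such that $\langle W^B_{j,i}\rangle$ traces $\xi$, with $|W^B_{j,i}|\le j+1$. By filtering and truncating the enumerations, we may assume that for every oracle $Y$, the set $W^Y_{j,i}$ consists of at most $j+1$ many $j$-nodes of height $i$. Write $W_{j,i}[s]$ for the set enumerated within $s$ steps with oracle $B_s$.

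Fix $j$ and $i$. A $j$-node $(i,\sigma)$ is \emph{current} at stage $s$ if $|\sigma|\le s$ and $\sigma\prec A_s$. At most one $j$-node of height $i$ is current at a given stage. Since the sets $A_s$ increase, the stages at which a given node is current form an interval.

When a node $v$ of height $i$ first becomes current, say at stage $s$, give it a colour $\chi_j(v)=(i,c)$ with $0\le c\le j+1$. Choose this colour to differ from those of all the previously coloured members of $W_{j,i}[s]$. This is possible as there are $j+2$ choices. The functions $\chi_j$ are uniformly partial computable, and use $2^j(j+2)$ colours.

Put $v$ into $U_j$ if, at some stage $s$ when it is current, it belongs to $W_{j,i}[s]$ by a computation on whose use $B_s$ agrees with $B$. These sets are uniformly $B$-c.e., and their members are coloured. A true node is current at almost all stages and lies in $W^B_{j,i}$, so it is in $U_j$.

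It remains to see that $\chi_j$ is one-one on $U_j$. Nodes of different heights have different colours. Let $u\ne v$ be members of $U_j$ of height $i$. Their intervals of stages are disjoint, and we may suppose that the interval of $u$ comes first. Let $s$ witness that $u\in U_j$. Since $B$ is c.e., each $B_t$ with $t\ge s$ agrees with $B$ on the use in question, so $u\in W_{j,i}[t]$. In particular this holds at the stage when $v$ is coloured. So $\chi_j(v)\ne\chi_j(u)$. Now apply Lemma~\ref{lem:colour} with $C=\emptyset$.

\medskip
\noindent(ii) The function $\xi$ has a $C$-c.e.\ trace with a computable bound. Let $U_j$ be the set of $j$-nodes that appear in this trace at some input $(j,i)$. There is a computable bound on $|U_j|$. Colour each member of $U_j$ by its position in the $C$-enumeration of $U_j$, and apply Lemma~\ref{lem:colour}.
\end{proof}

By Theorems~\ref{thm:dnc} and~\ref{thm:ce}(ii), the class in the following question contains the jump traceable sets, and contains no set of d.n.c.\ degree. We have not determined it exactly.

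\begin{question}
For which sets $A$ does $A\leS B$ imply $A\leL B$ for every $B$?
\end{question}

\end{document}
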